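\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathtools,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[Dimension and dilation in the Reverse H\"older property]{Removing the dimension and the dilation from the Reverse H\"older property of weak and strong $A_\infty$ weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

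\begin{abstract}
Anderson, Hyt\"onen and Tapiola proved that $\sigma$-weak $A_\infty$ weights satisfy a weak Reverse H\"older Inequality with exponent $1+1/(\alpha[w]_\infty^\sigma)$ when the dilation $\sigma$ exceeds the quasi-triangle constant. We improve both the constant $\alpha$ and the range of $\sigma$. For cubes in $\R^n$ and every $\sigma\ge1$, the best $\alpha$ is $\sigma^n$ up to a factor independent of $n$. In particular, Fujii--Wilson weights have the Reverse H\"older exponent $1+c/[w]_{A_\infty}$ with an absolute constant $c$. We also obtain the whole range $\sigma\ge1$ in all doubling length spaces and, after passing to an equivalent quasi-metric, in all spaces of homogeneous type.
\end{abstract}

\maketitle

\section{Introduction}

A Reverse H\"older Inequality (RHI) for a weight $w$ is an estimate of the form
\begin{equation}\label{RHI}
 \Big(\fint_B w^{1+\eps}\,d\mu\Big)^{1/(1+\eps)}\le C\fint_{\sigma B}w\,d\mu\qquad\text{for every ball }B.
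\end{equation}
It is called strong if $\sigma=1$ and weak if $\sigma>1$. For cubes in $\R^n$, Hyt\"onen and P\'erez \cite{HP} showed that the strong RHI holds with $\eps$ inversely proportional to the Fujii--Wilson constant $[w]_{A_\infty}$. Hyt\"onen, P\'erez and Rela \cite{HPR} reached $\eps=1/(2^{n+1}[w]_{A_\infty}-1)$. Parissis and Rela \cite{PR} obtained every $\eps<2^{-n}/([w]_{A_\infty}-1)$, which is optimal for $n=1$. In a space of homogeneous type with quasi-triangle constant $\kappa$ and doubling constant $D$, the reference result is due to Anderson, Hyt\"onen and Tapiola (see Section \ref{sec:setup} for the notation):

\begin{theoremA}[{\cite[Section 5]{AHT}}]
For every $\sigma>\kappa$ there are constants $\alpha$ and $C$, depending only on $D$, $\kappa$ and $\sigma$, such that \eqref{RHI} holds for all $w\in A_\infty^\sigma$ and $0<\eps\le1/(\alpha[w]_\infty^\sigma)$.
\end{theoremA}

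The dependence on the weight is optimal, and an example in \cite{AHT} shows that the statement can fail for $\sigma=1$. The role of the space is less well understood:
\begin{enumerate}
\item[1)] How large must $\alpha$ be? In particular, must the Euclidean exponent deteriorate with the dimension?
\item[2)] When does Theorem A extend to the whole range $\sigma\ge1$?
\end{enumerate}

Our main result, Theorem \ref{thm:main}, settles the first question for cubes in $\R^n$. For every $\sigma\ge1$, inequality \eqref{RHI} holds with $C=C(n,\sigma)$ whenever
\[
 0<\eps\le\frac{c}{\sigma^{n+2}[w]_\infty^\sigma},\qquad c>0\text{ an absolute constant}.
\]
The power $\sigma^n$ only reflects the normalization of $[w]_\infty^\sigma$, which equals $\sigma^{-n}$ for constant weights, and it cannot be avoided. For $\sigma=1$ the exponent is thus free of the dimension. Corollary \ref{cor:flat} gives the range $\eps\le c/([w]_{A_\infty}-1)$, so that, up to an absolute factor, the optimal one-dimensional range is valid in every dimension. The multiplicative constant $C$ is independent of $w$, but we do not know whether it can also be taken independent of $n$.

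The second question is treated in Section \ref{sec:strong}. We prove that Theorem A holds for all $\sigma\ge1$ in every doubling length space (Theorem \ref{thm:length}), and that every space of homogeneous type has an equivalent quasi-metric for which it holds for all $\sigma\ge1$ (Theorem \ref{thm:change}). Sections \ref{sec:carleson} and \ref{sec:main} contain the proof of the main result, and Section \ref{sec:failure} describes the limits of these statements.

The exponent for dyadic weights does depend on $n$ (Example \ref{ex:dyadic}), so the proof has to use the freedom to translate cubes. We construct a martingale that refines one coordinate at a time. Its values are not averages over cubes, but an inequality that tensorizes without loss bounds them by the non-centered maximal function of a random cube. This gives a dimension-free Carleson estimate for a square function, which we combine with Littlewood--Paley estimates in $L^{1+\eps}$.

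Theorem A has been extended to non-local conditions \cite{ABES} and to weights on open sets \cite{KKM}; see also \cite{Prats}. Gehring's lemma without dilation is known under annular decay \cite{Maasalo} and for doubling weights \cite{AW}. Dimension-free estimates are known for the exponent in Gehring's lemma \cite{KS}, where an RHI is the hypothesis, and for classes defined by semigroups \cite{SZ}. The closest result is Xie's recent dimension-free John--Nirenberg inequality for cubes \cite{Xie}, whose proof also tensorizes a one-dimensional inequality. We use Xie's work only in Corollary \ref{cor:flat}, for weights with $[w]_{A_\infty}$ close to $1$.

\section{Set-up and notation}\label{sec:setup}

We keep the standing assumptions of \cite{AHT}. Thus $\rho$ is a quasi-metric on $X$ with $\rho(x,y)\le\kappa(\rho(x,z)+\rho(z,y))$, the balls $B(x,r)=\{y:\rho(x,y)<r\}$ are Borel sets, and $0<\mu(2B)\le D\mu(B)<\infty$, where $\lambda B(x,r)=B(x,\lambda r)$. A weight is a nonnegative locally integrable function that is not zero almost everywhere. We write $w(E)=\int_Ew\,d\mu$ and $w_E=\fint_Ew\,d\mu$. With $M$ the non-centered maximal operator, the class $A_\infty^\sigma$ is defined by
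\[
 [w]_\infty^\sigma\coloneqq\sup_B\frac1{w(\sigma B)}\int_BM(1_Bw)\,d\mu<\infty .
\]
For $\sigma=1$ we write $A_\infty$ and $[w]_{A_\infty}$; note that $[w]_{A_\infty}\ge1$. Constants implied by $\lesssim$ and $\eqsim$ depend only on $D$, $\kappa$ and any subscripts.

The following lemma is the usual covering argument. What matters is that the loss is only the $\eps$-th power of a volume ratio.

\begin{lemma}\label{lem:cover}
Let $L\ge1$, $p=1+\eps$, and suppose that $(\fint_Bw^p\,d\mu)^{1/p}\le Kw_{LB}$ for all balls. For a ball $B$ of radius $r$ and $0<t\le1$, let $B'$ be a ball containing $B(y,tr)$ for every $y\in B$. Then, with $d=\log_2D$,
\[
 \Big(\fint_Bw^p\,d\mu\Big)^{1/p}\lesssim_LKt^{-d\eps}\,\frac{w(B')}{\mu(B)}.
\]
\end{lemma}

\begin{proof}
Let $\{y_i\}$ be a maximal $tr/L$-separated subset of $B$. The balls $B_i=B(y_i,tr/L)$ cover $B$. The balls $LB_i\subseteq B'$ have overlap $\lesssim_L1$ and measure $\gtrsim t^d\mu(B)$. Hence, for a structural constant $C$,
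\[
 \int_Bw^p\,d\mu\le K^p\sum_iw(LB_i)(w_{LB_i})^\eps\lesssim_LK^pw(B')\Big(\frac{Cw(B')}{t^d\mu(B)}\Big)^\eps.\qedhere
\]
\end{proof}

\section{Strong Reverse H\"older property of the $A_\infty$ class}\label{sec:strong}

\subsection{Length spaces}

Here $\rho$ is a metric and $\rho(x,y)$ is the infimum of the lengths of the curves from $x$ to $y$.

\begin{lemma}\label{lem:annulus}
Let $w\in A_\infty$, $N=\lceil2D^2[w]_{A_\infty}\rceil$ and $t=4^{-N}$. Then $w((1+t)B)\le2w(B)$ for every ball $B$.
\end{lemma}

\begin{proof}
Let $B=B(x_0,r)$ and $E=B\setminus(1-t)B$. For $s=4^{-1},\dots,4^{-N}$, the sets
\[
 R_s=\{y:sr<r-\rho(x_0,y)\le4sr\}
\]
are disjoint subsets of $B$. Join $x_0$ to a given $x\in E$ by a curve of length less than $r$, and pick $z$ on it with $\rho(x_0,z)=(1-2s)r$. Then $\rho(z,x)<2sr$, so $B(z,sr)\subseteq R_s\cap B(x,3sr)$. For $y\in B(z,sr)$ we have $\mu(B(y,3sr))\le D^2\mu(B(z,sr))$. By Fubini's theorem,
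\[
 \int_{R_s}M(1_Bw)\,d\mu\ge\int_Ew(x)\int_{R_s\cap B(x,3sr)}\frac{d\mu(y)}{\mu(B(y,3sr))}\,d\mu(x)\ge D^{-2}w(E).
\]
Summing over $s$ gives $Nw(E)\le D^2[w]_{A_\infty}w(B)$, and so $w(B)\le2w((1-t)B)$. Now apply this to $(1+t)B$.
\end{proof}

\begin{theorem}\label{thm:length}
In a length space with a doubling measure, Theorem A holds for every $\sigma\ge1$.
\end{theorem}

\begin{proof}
Only $\sigma=1$ is new. Since $[w]_\infty^2\le[w]_{A_\infty}$, Theorem A gives the hypothesis of Lemma \ref{lem:cover} with $L=2$ and $K\lesssim1$ for $\eps\le1/(\alpha[w]_{A_\infty})$. Take $t$ from Lemma \ref{lem:annulus} and $B'=(1+t)B$. Then $w(B')\le2w(B)$ and $t^{-d\eps}\lesssim1$.
\end{proof}

\subsection{Changing the quasi-metric}

Mac\'ias and Segovia \cite{MS} constructed an equivalent quasi-metric whose balls are uniformly spaces of homogeneous type. We use a construction in the same spirit, with the additional feature that there are locally only boundedly many different balls of each size.

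\begin{lemma}\label{lem:V}
Let $\delta=1/(4\kappa^2)$. There are Borel sets $V_k(x)$, $k\in\Z$, $x\in X$, such that
\begin{enumerate}
\item[1)] $B(x,\delta^k)\subseteq V_k(x)\subseteq B(x,8\kappa^3\delta^k)$, and $y\in V_k(x)$ if and only if $x\in V_k(y)$;
\item[2)] if $y\in V_{k+1}(x)$, then $V_{k+1}(y)\subseteq V_k(x)$;
\item[3)] for every $j\ge k$, the set $V_k(x)$ is a union of sets $V_j(y)$;
\item[4)] the number of distinct sets $V_j(y)$ that meet a given ball of radius $\delta^j$ is $\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{z_i^k\}_i$ be a maximal $\delta^k$-separated set and $B_i^k=B(z_i^k,2\kappa\delta^k)$. Each ball of radius $\delta^k$ lies in some $B_i^k$. Define
\[
 S^k_{i,0}=B_i^k,\qquad S^k_{i,m+1}=\bigcup\{S^{k+1}_{l,m}:S^{k+1}_{l,m}\cap B_i^k\ne\emptyset\},\qquad S_i^k=\bigcup_mS^k_{i,m}.
\]
By induction these sets increase with $m$. They also stay in $B(z_i^k,4\kappa^2\delta^k)$, because $\kappa(2\kappa+8\kappa^3\delta)=4\kappa^2$. Let $V_k(x)$ be the union of those $S_i^k$ that contain $x$. Property 1 follows. Letting $m\to\infty$ in the recursion gives
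\[
 S_i^k=\bigcup\{S_l^{k+1}:S_l^{k+1}\cap B_i^k\neq\emptyset\}=\bigcup_{y\in B_i^k}V_{k+1}(y),
\]
which implies property 3. For property 2, choose $B_i^k\ni y$; then $x\in V_{k+1}(y)\subseteq S_i^k$, so $S_i^k\subseteq V_k(x)$. Finally, the sets in property 4 are unions of sets $S_i^j$ with $z_i^j$ at distance $\lesssim\delta^j$ from the given ball, and there are $\lesssim1$ such points.
\end{proof}

\begin{theorem}\label{thm:change}
Every space of homogeneous type $(X,\rho,\mu)$ has a quasi-metric $\rho'$ with $\rho/(8\kappa^3)\le\rho'\le4\kappa^2\rho$ such that Theorem A holds in $(X,\rho',\mu)$ for every $\sigma\ge1$.
\end{theorem}

\begin{proof}
Put $\rho'(x,y)=\inf\{\delta^k:y\in V_k(x)\}$. By properties 1 and 2, this is a quasi-metric with constant $1/\delta$ that satisfies the stated bounds. Its ball of center $x$ and radius $r\in(\delta^k,\delta^{k-1}]$ is $V_k(x)$. In this proof all weight constants refer to $\rho'$.

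Let $\sigma\ge1/\delta$. By property 2, the $\sigma$-dilate of a $\rho'$-ball is an admissible $B'$ in Lemma \ref{lem:cover} with $t=1$. The claim follows from that lemma and Theorem A with dilation $2\sigma$, since $[w]_\infty^{2\sigma}\le[w]_\infty^\sigma$.

If $\sigma<1/\delta$, each $\rho'$-ball can be assigned a radius for which it equals its $\sigma$-dilate. Hence $[w]_\infty^\sigma=[w]_{A_\infty}$, and it suffices to treat $\sigma=1$. From now on $B(x,r)$ and $M$ refer to $\rho$; the maximal operators of $\rho$ and $\rho'$ are comparable. By properties 1 and 3, every $P=V_j(y)$ satisfies
\begin{equation}\label{thick}
 \mu(P\cap B(x,r))\gtrsim\mu(B(x,r))\qquad\text{for }x\in P,\ 0<r\lesssim\delta^j.
\end{equation}
Let $f=1_Pw$ and let $B$ be a ball of radius at most $\delta^j$ that meets $P$. By doubling, for $z\in B$ the value $Mf(z)$ is comparable to the supremum of $f_{B'}$ over the balls $B'\ni z$ with center in $P$ and radius $\lesssim\delta^j$. Since $Mf\ge f_{B'}$ on $P\cap B'$, \eqref{thick} gives $Mf(z)\lesssim M(1_P(Mf)^{1/2})(z)^2$. As $M$ is bounded on $L^2$,
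\begin{equation}\label{outside}
 \int_BM(1_Pw)\,d\mu\lesssim\int_PM(1_Pw)\,d\mu\lesssim[w]_{A_\infty}w(P).
\end{equation}

Now fix a $\rho'$-ball $V=V_k(x_0)$ with $w(V)>0$. By \eqref{thick}, $(V,\rho,\mu|_V)$ is a space of homogeneous type with doubling constant $\lesssim1$, and its maximal operator satisfies $M^Vf\lesssim M(1_Vf)$. Let $B=B(x,r)$ with $x\in V$ and $\delta^{j+1}<r\le\delta^j$. If $j\ge k$, properties 3 and 4 provide $\lesssim1$ sets $P=V_j(y)\subseteq V$ that meet $B$ and cover $B\cap V$. They lie in $LB$ for some $L=L(\kappa)>\kappa$. By \eqref{outside},
\[
 \int_{B\cap V}M^V(1_Bw)\,d\mu\lesssim[w]_{A_\infty}\,w(LB\cap V).
\]
If $j<k$, the same estimate is immediate, since $V\subseteq LB$ for $L$ large. So the $L$-weak $A_\infty$ constant of $w$ in the space $V$ is $\lesssim[w]_{A_\infty}$. Theorem A in this space, applied to a ball that equals $V$, is the strong RHI on $V$.
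\end{proof}

\begin{remark}
The strong class $A_\infty$ depends on the quasi-metric, so there is no conflict with the counterexample in \cite{AHT}. The class for $\rho'$ contains all doubling weak $A_\infty$ weights of the original space, and in particular all Muckenhoupt weights.
\end{remark}

\section{A dimension-free Carleson estimate}\label{sec:carleson}

In this section and the next, $X=\R^n$ with the $\ell^\infty$ metric and Lebesgue measure, and $c,C$ denote absolute positive constants. The length of a gradient is always Euclidean. We write $Q(x,r)=x+[-r,r]^n$ and $M_Qw(y)=\sup\{w_P:y\in P\subseteq Q\}$, where $P$ runs over cubes. All that we use is the condition
\begin{equation}\label{H}
 \fint_QM_Qw\le A\,w_{\sigma Q}\qquad\text{for every cube }Q.
\end{equation}
It holds with $A=\sigma^n[w]_\infty^\sigma$, and Lebesgue's differentiation theorem forces $A\ge1$.

\subsection{Smoothing operators}

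For $k\in\Z$ let $r_k=2^{-k}$. On $\R$, let $u_k$ be the uniform density on $[-r_k,r_k]$, let $\gamma_k$ be the centered Gaussian density of variance $r_k^2$, and let $\lambda_k(t)=e^{-|t|/r_k}/(2r_k)$. Convolution with their $n$-fold products is denoted by $U_k$, $\Gamma_k$ and $\Lambda_k$. With $U_k^\sigma w(x)=w_{Q(x,\sigma r_k)}$, put
\[
 v_k=\Lambda_k\Gamma_kU_k^3w,\qquad v_k^\sigma=\Lambda_k\Gamma_kU_k^2U_k^\sigma w,\qquad F_k=r_k^2\frac{|\nabla v_k|^2}{v_k}.
\]
The factor $\lambda_k$ is included because every convolution $q$ of $\lambda_k$ with a positive measure satisfies
\begin{equation}\label{loglip}
 q(t+s)\le e^{|s|/r_k}q(t).
\end{equation}
For $k\le m$ let $d_{k,m}$ be the law of $\sum_{k<l\le m}\pm r_l$ with independent fair signs, so that $u_k=d_{k,m}*u_m$. The Fourier transform shows that $\lambda_{k-1}=(\frac14\delta_0+\frac34\lambda_{k-1})*\lambda_k$. Therefore $v_{k-1}=T_kv_k$, where $T_k$ is convolution with the $n$-fold product of the symmetric probability measure
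\[
 \tau_k=(\tfrac14\delta_0+\tfrac34\lambda_{k-1})*\gamma_k^{*3}*d_{k-1,k}^{*3}.
\]

\subsection{Two probabilistic lemmas}

The first lemma says that maximizing over small shifts in a random set of coordinates pays for a lower exponent of integration. Enlargement by cubes in product spaces is a classical theme; see e.g.\ \cite{BH}.

\begin{lemma}\label{lem:shift}
Let $\xi_1,\dots,\xi_n$ be independent, each uniform on an interval of length at most $8h$. Let $J\subseteq\{1,\dots,n\}$ be a random set, independent of $\xi$, such that the events $\{i\in J\}$ are independent and have probability at least $\eta>0$. For continuous $f\ge0$ put
\[
 f^J(x)=\max\{f(x+z):|z|_\infty\le h,\ z_i=0\text{ for }i\notin J\}.
\]
Then $(\E f(\xi))^\theta\le\E[f^J(\xi)^\theta]$ with $\theta=1-\eta/8$.
\end{lemma}

\begin{proof}
Let first $n=1$, let $I$ be the closed interval of $\xi$, and normalize $\max_If=f(x^*)=1$. Let $g(x)$ be the maximum of $f$ on $I\cap[x-h,x+h]$. Walk from $x=x_0\in I$ to $x^*=x_L$ in $L\le8$ steps of length $h$, the last possibly shorter. Then $1-f(x)\le\sum_{l<L}(g-f)(x_l)$. On the set where $L>l$, the map $x\mapsto x_l$ is injective and is a translation on each side of $x^*$. Hence $1-\E f(\xi)\le8\,\E(g-f)(\xi)$, and
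\[
 \E[f^J(\xi)^\theta]\ge\E\min(f^J(\xi),1)\ge\E f(\xi)+\eta\,\E(g-f)(\xi)\ge\theta\,\E f(\xi)+1-\theta\ge(\E f(\xi))^\theta .
\]
For $n>1$, let $\E'$ be the expectation over $\xi'=(\xi_2,\dots,\xi_n)$ and $J\setminus\{1\}$. With maxima taken over the admissible shifts, induction gives
\[
 \E'[f^J(\xi)^\theta]\ge\max_{z_1}\E'\max_{z'}f(\xi_1+z_1,\xi'+z')^\theta\ge\max_{z_1}\big(\E'f(\xi_1+z_1,\xi')\big)^\theta .
\]
Apply the case $n=1$ to $t\mapsto\E'f(t,\xi')$.
\end{proof}

The second lemma is a form of Gundy's reverse maximal inequality \cite{Gundy}.

\begin{lemma}\label{lem:gundy}
Let $(W_s)_{s\ge0}$ be a positive martingale with $W_{s+1}=W_s\pm e_s$, where $e_s$ is known at time $s$ and the sign is conditionally fair. Then $\E\sum_se_s^2/W_s\le4\,\E\sup_sW_s$.
\end{lemma}

\begin{proof}
For $0<x\le m$, the function $\Phi(x,m)=m+x\log(x/m)$ increases in $m$ and lies in $[0,m]$. Let $m_s=2\max_{t\le s}W_t$, so that $W_{s+1}\le m_s$. Since $(1+t)\log(1+t)+(1-t)\log(1-t)\ge t^2$,
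\[
 \E\Phi(W_{s+1},m_{s+1})\ge\E\Phi(W_{s+1},m_s)\ge\E\Phi(W_s,m_s)+\E\frac{e_s^2}{2W_s}.
\]
Sum over $s$.
\end{proof}

\subsection{The Carleson estimate}

Conditions of the following type go back to Fefferman, Kenig and Pipher \cite{FKP}. The point here is that the constant is absolute.

\begin{proposition}\label{prop:carleson}
Let $w$ be positive, bounded and continuous, and assume \eqref{H}. Then for every $k\in\Z$,
\[
 \sum_{j\ge k}T_{k+1}\cdots T_jF_j\le CA\,v_k^\sigma\qquad\text{on }\R^n,
\]
where the term $j=k$ is $F_k$.
\end{proposition}

\begin{proof}
By scaling and translation we may take $k=0$ and evaluate at the origin.

\emph{Step 1: a random cube.} Let $N,a_1,b_1,a_2,b_2,\dots$ be independent random vectors. The $a_l$ and $b_l$ are uniform on $\{-1,1\}^n$, and $N$ has independent coordinates with density $\lambda_0*\gamma_0*u_0$. Put
\[
 \zeta=N+\sum_{l\ge1}r_lb_l,\qquad Q=Q(\zeta,1),\qquad Y=\zeta+\sum_{l\ge1}r_la_l,\qquad Y_j=N+\sum_{l=1}^jr_l(a_l+b_l).
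\]
Given $\zeta$, the point $Y$ is uniform on $Q$. So by \eqref{H}, the variable $S=M_Qw(Y)$ satisfies $\E S\le Av_0^\sigma(0)$.

Let $\G_0$ be generated by $Y_2$ alone. Define $\G_1,\G_2,\dots$ by revealing one sign at a time: first the coordinates of $b_3$, then those of $a_3$, then those of $b_4$, $a_4$, and so on. The vectors $a_1,a_2,b_1,b_2$ are never revealed. Let $W_s=\E[w(Y)\mid\G_s]$.

\emph{Step 2: the maximal function of $W$.} Fix $s$. Let $m\ge2$ be the least integer such that no coordinate of any $a_l$ with $l>m$ has been revealed, and let
\[
 \xi=\zeta+\sum_{l=1}^mr_la_l=Y_2+\sum_{l=3}^mr_la_l+\sum_{l\ge3}r_lb_l .
\]
Then $W_s=\E[U_mw(\xi)\mid\G_s]$. Given $\G_s$, the coordinates of $\xi$ are independent and uniform on intervals. The $i$-th interval has length $4r_m$ if $m\ge3$ and $a_{m,i}$ is unrevealed, length $r_m$ if $b_{m+1,i}$ is revealed, and length $2r_m$ otherwise. Let
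\[
 J=\{i:a_{1,i}=-a_{2,i}\ \text{ and }\ a_{m+1,i}=-a_{m+2,i}\}.
\]
Given $\G_s$, this set is independent of $\xi$ and the events $\{i\in J\}$ are independent. Since $|Y_{2,i}-N_i|\le3/2$, Bayes' formula and \eqref{loglip} show that each has conditional probability at least $\eta=e^{-3}/4$.

For every $i$ we have $|\xi_i-\zeta_i|\le1-r_m$ and $|Y_i-\xi_i|\le r_m$. For $i\in J$ these bounds improve to $1/2-r_m$ and $r_m/2$. Consequently
\[
 Y\in Q(\xi+z,r_m)\subseteq Q\qquad\text{if }|z|_\infty\le r_m/2\text{ and }z_i=0\text{ for }i\notin J.
\]
Thus $S\ge(U_mw)^J(\xi)$ with $h=r_m/2$. Lemma \ref{lem:shift} gives $W_s^\theta\le\E[S^\theta\mid\G_s]$ with an absolute $\theta<1$. By Lemma \ref{lem:gundy} and Doob's inequality in $L^{1/\theta}$,
\begin{equation}\label{QV}
 \E\sum_s\frac{e_s^2}{W_s}\le4\,\E\sup_sW_s\le C\,\E S\le CAv_0^\sigma(0).
\end{equation}

\emph{Step 3: from martingale differences to gradients.} Fix $j\ge0$ and a coordinate $i$, and let $s\to s+1$ be the step that reveals $b_{j+3,i}$. Then $e_s=\E[b_{j+3,i}w(Y)\mid\G_s]$. Put
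\[
 f=U_{j+2}^2w,\qquad g_i(x)=\E\big[b_{j+3,i}\,w(x+Y-Y_{j+2})\big].
\]
We have $\E[W_s\mid Y_{j+2}]=f(Y_{j+2})$ and $\E[e_s\mid Y_{j+2}]=g_i(Y_{j+2})$. By Cauchy--Schwarz,
\begin{equation}\label{CS}
 \E\,\frac{g_i^2}{f}(Y_{j+2})\le\E\,\frac{e_s^2}{W_s}.
\end{equation}
In one variable, $\frac12(\phi(t+r_{j+3})-\phi(t-r_{j+3}))=r_{j+3}(u_{j+3}*\phi)'(t)$. So $g_i$ is obtained by convolving $w$ with $u_{j+2}*u_{j+3}^{*2}$ in the $i$-th variable and with $u_{j+2}^{*2}$ in the others, and then applying $r_{j+3}\partial_i$. Consider the densities
\[
 q=\lambda_j*\gamma_j*u_j*d_{j,j+2}^{*2},\qquad \tilde q=\lambda_j*\gamma_j*d_{j,j+2}*d_{j,j+3}^{*2}.
\]
Let $K$ be convolution with $q$ in every variable, and let $K_i$ be the same operator with $\tilde q$ in the $i$-th variable. Then $v_j=Kf$ and $r_{j+3}\partial_iv_j=K_ig_i$. Both $q$ and $\tilde q$ are convolutions of $\lambda_j*\gamma_j$ with probability measures on $[-3r_j,3r_j]$, so $\tilde q\le e^6q$ by \eqref{loglip}. This loss occurs in one variable only, and hence
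\[
 r_j^2|\partial_iv_j|^2\le C(K|g_i|)^2\le Cv_j\,K(g_i^2/f).
\]
Finally, $\tau_1*\dots*\tau_j*q=\lambda_0*\gamma_0*u_0*d_{0,j+2}^{*2}$ is the law of each coordinate of $Y_{j+2}$. Therefore
\[
 T_1\cdots T_jF_j(0)\le C\sum_{i=1}^n\E\,\frac{g_i^2}{f}(Y_{j+2}).
\]
Different pairs $(j,i)$ correspond to different steps $s$, so \eqref{CS} and \eqref{QV} complete the proof.
\end{proof}

\section{Dimension-free Reverse H\"older exponent}\label{sec:main}

\subsection{Periodic weights}

In this subsection norms are taken on $\T^n=\R^n/\Z^n$, and $p=1+\eps\in(1,2]$. For smooth $f>0$ let
\[
 I_i(f)=\int_{\T^n}f^{p-2}|\partial_if|^2=\frac4{p^2}\|\partial_if^{p/2}\|_2^2,\qquad I(f)=\sum_iI_i(f).
\]
Since $(x,y)\mapsto x^{p-2}y^2$ is convex for $x>0$, convolution with a probability measure does not increase $I_i$. We need three estimates in the style of Stein's Littlewood--Paley theory \cite{Stein}, with the correct dependence on $\eps$.

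\begin{lemma}\label{lem:LP}
Let $f>0$ be smooth and $w>0$ continuous on $\T^n$.
\begin{enumerate}
\item[1)] If $|\partial_if|\le f/r_k$ for every $i$, then $\|f\|_p^p-\|T_kf\|_p^p\le C\eps r_k^2I(f)$.
\item[2)] $\sum_{k\in\Z}r_k^2I(\Gamma_kw)\le C\eps^{-1}\|w\|_p^p$.
\item[3)] If $Kf(x)=\E f(x+N)$, where $N$ has independent centered coordinates of variance at most $s^2$, then $\|(Kf)^{p/2}-f^{p/2}\|_2^2\le s^2I(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $T$ be convolution with $\tau_k$ in the $i$-th variable, and let $f_t$ be the translate of $f$ by $t$ in that variable. By convexity and the symmetry of $\tau_k$,
\[
 \|f\|_p^p-\|Tf\|_p^p\le p\int f^\eps(f-Tf)=\frac p2\iint(f-f_t)(f^\eps-f_t^\eps)\,dx\,d\tau_k(t).
\]
For $x\ge y>0$ and $L=\log(x/y)$ we have
\[
 (x-y)(x^\eps-y^\eps)\le\eps x^pL\min(1,L)\le C\eps(1+L)(x^{p/2}-y^{p/2})^2 .
\]
Now $|\log(f/f_t)|\le|t|/r_k$ and $\|f^{p/2}-f_t^{p/2}\|_2^2\le t^2I_i(f)$. The moments of $\tau_k$ then give $\|f\|_p^p-\|Tf\|_p^p\le C\eps r_k^2I_i(f)$. Apply this in each variable in turn. The earlier convolutions preserve the hypothesis and do not increase $I_i$.

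2) Let $w_t$ be the convolution of $w$ with the Gaussian of covariance $t\,\mathrm{Id}$. Then $\frac d{dt}\|w_t\|_p^p=-\frac12p\eps I(w_t)$. As $I(w_t)$ is nonincreasing, $\frac34r_k^2I(\Gamma_kw)\le\int_{r_{k+1}^2}^{r_k^2}I(w_t)\,dt$. Sum over $k$.

3) Let $g=f^{p/2}$. Then $(Kf(x))^{p/2}$ is the $L^{2/p}$ norm of the random variable $g(x+N)$, and $1\le2/p\le2$. By the triangle inequality, $|(Kf(x))^{p/2}-g(x)|^2\le\E|g(x+N)-g(x)|^2$. The integral of the right side is at most $\E\|N\cdot\nabla g\|_2^2\le s^2I(f)$.
\end{proof}

\begin{proposition}\label{prop:periodic}
If a $\Z^n$-periodic weight $w$ satisfies \eqref{H} and $0<\eps\le c/(\sigma^2A)$, then $\|w\|_p^p\le2\|w\|_1^p$.
\end{proposition}

\begin{proof}
Condition \eqref{H} is preserved by translations and, by sublinearity, by averaging. Convolving with a narrow Gaussian and using Fatou's lemma, we may assume that $w$ is smooth and positive.

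Fix $k_0\in\Z$. Let $(X_k)_{k\ge k_0}$ be the random walk on $\T^n$ with $X_{k_0}$ uniform and with independent increments $X_k-X_{k-1}$ of law $\tau_k^{\otimes n}$. Every $X_k$ is uniform, and $Z_k=v_k(X_k)$ is a martingale. Put
\[
 G_k=v_k^\sigma(X_k),\qquad G_k'=T_{k+1}v_{k+1}^\sigma(X_k),\qquad m_k=\max_{k_0\le l\le k}\max(Z_l,G_l').
\]
Thus $G_k'$ is the conditional expectation of $G_{k+1}$ at time $k$. Let $m_{k_0-1}=0$ and $\Delta_k=m_k^\eps-m_{k-1}^\eps$.

By \eqref{loglip}, part 1 of Lemma \ref{lem:LP} applies to $v_k$ and to $v_k^\sigma$. Since $v_j\to w$ uniformly and $Z_j^\eps\le\sum_{k\le j}\Delta_k$, Proposition \ref{prop:carleson} gives
\begin{equation}\label{embed}
\begin{aligned}
 \|w\|_p^p-\|v_{k_0}\|_p^p&\le C\eps\sum_{j>k_0}r_j^2I(v_j)=C\eps\sum_{j>k_0}\E\big[Z_j^\eps F_j(X_j)\big]\\
 &\le C\eps\sum_{k\ge k_0}\E\Big[\Delta_k\sum_{j\ge k}F_j(X_j)\Big]\le C\eps A\sum_{k\ge k_0}\E[G_k\Delta_k].
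\end{aligned}
\end{equation}
We claim that the last sum is at most $C\sigma^2\|w\|_p^p$.

Both $v_l$ and $T_{l+1}v_{l+1}^\sigma$ have the form $K\Gamma_lw$, with $K$ as in part 3 of Lemma \ref{lem:LP} and $s\le C\sigma r_l$. By Doob's inequality, parts 2 and 3 of that lemma, and the bound $(p/\eps)^p\le C/\eps$,
\begin{equation}\label{max}
 \E m_\infty^p\le2\,\E\sup_lZ_l^p+2\sum_l\E\big((G_l')^{p/2}-Z_l^{p/2}\big)^2\le\frac{C\sigma^2}\eps\|w\|_p^p .
\end{equation}
The term $k=k_0$ of the sum is at most $\E G_{k_0}^p+\E m_{k_0}^p\le3\|w\|_p^p$. For the other terms, let
\[
 H(x,y)=x^p-y^p-py^\eps(x-y)=p\eps\int_y^x(x-t)t^{\eps-1}\,dt\ge0 .
\]
Since $G_k\le t+(G_k-t)_+$ and $m_{k-1}\ge G_{k-1}'$,
\[
 G_k\Delta_k=\eps\int_{m_{k-1}}^{m_k}G_kt^{\eps-1}\,dt\le\eps(m_k^p-m_{k-1}^p)+H(G_k,G_{k-1}').
\]
The first terms telescope and are handled by \eqref{max}. For the second terms, parts 1 and 2 of Lemma \ref{lem:LP} give
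\[
 \sum_{k>k_0}\E H(G_k,G_{k-1}')=\sum_{k>k_0}\big(\|v_k^\sigma\|_p^p-\|T_kv_k^\sigma\|_p^p\big)\le C\eps\sum_kr_k^2I(\Gamma_kw)\le C\|w\|_p^p .
\]
This proves the claim. As $k_0\to-\infty$, the function $v_{k_0}$ tends uniformly to the mean of $w$. So \eqref{embed} becomes $\|w\|_p^p\le\|w\|_1^p+C\eps\sigma^2A\|w\|_p^p$, and the last term can be absorbed.
\end{proof}

\subsection{General weights}

We localize with a power of the distance to the boundary, a device familiar from the theory of Gehring's lemma \cite{Iwaniec}.

\begin{lemma}\label{lem:local}
Let $w$ satisfy \eqref{H}. Let $\varphi$ and $f$ be the $2\Z^n$-periodic extensions of $1-|x|_\infty$ and $(1-|x|_\infty)^nw(x)$ from $Q(0,1)$. If $\beta=C(n)\,w(Q(0,5\sigma))$ with $C(n)$ large enough, then $f+\beta$ satisfies \eqref{H} with constant $2A$.
\end{lemma}

\begin{proof}
Since $A\ge1$, it suffices to show that $\fint_PM_Pf\le2Af_{\sigma P}+A\beta$ for every $P=Q(x,r)$.

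If $\varphi(x)\ge4n\sigma r$, then $\sigma P$ lies in a single period cell, and $\varphi^n$ varies on it by a factor of at most $(\frac{4n+1}{4n-1})^n\le2$. Hence $\fint_PM_Pf\le2Af_{\sigma P}$.

If $\varphi(x)<4n\sigma r$ and $r\le1$, then $\varphi\le5n\sigma r$ on $P$, and $P$ meets at most $3^n$ cells. Each cell contributes to $\fint_PM_Pf$ at most
\[
 (5n\sigma r)^nA\,w_{\sigma P'}\le(5n)^nA\,w(Q(0,5\sigma)),
\]
where $P'$ is a translate of $P$ that meets $Q(0,1)$.

If $r>1$, periodicity gives $\fint_PM_Pf\lesssim_n\int_{Q(0,1)}Mf$. Averages of $f$ over cubes of radius greater than $1$ are $\lesssim_nw(Q(0,1))$. The other cubes that meet $Q(0,1)$ lie in $Q(0,3)$, which consists of $3^n$ cells. Therefore
\[
 \int_{Q(0,1)}Mf\lesssim_n\int_{Q(0,5)}M_{Q(0,5)}w\le A\,w(Q(0,5\sigma)).\qedhere
\]
\end{proof}

\begin{theorem}[Dimension-free Reverse H\"older exponent]\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $n\ge1$, $\sigma\ge1$ and $w\in A_\infty^\sigma(\R^n)$. Then for every cube $Q$,
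\[
 \Big(\fint_Qw^{1+\eps}\Big)^{1/(1+\eps)}\le C(n,\sigma)\fint_{\sigma Q}w\qquad\text{whenever}\quad0<\eps\le\frac c{\sigma^{n+2}[w]_\infty^\sigma}.
\]
\end{theorem}

\begin{proof}
Let $A=\sigma^n[w]_\infty^\sigma$ and $p=1+\eps$. After rescaling, Proposition \ref{prop:periodic} applies to the function $f+\beta$ of Lemma \ref{lem:local}. Since $w\le2^nf$ on $Q=Q(0,1/2)$, we obtain
\[
 \Big(\fint_Qw^p\Big)^{1/p}\le C(n,\sigma)\,w_{10\sigma Q}.
\]
By scaling and translation this holds for all cubes. Now use Lemma \ref{lem:cover}, in which $d=n$. If $\sigma>1$, take $t=\min(1,\sigma-1)$ and $B'=\sigma Q$. If $\sigma=1$, take $t$ from Lemma \ref{lem:annulus} and $B'=(1+t)Q$. Then $w(B')\le2w(Q)$, and $t^{-n\eps}\le C(n)$ because $\eps[w]_{A_\infty}\le c$.
\end{proof}

For nearly constant weights we can add the following result of Xie \cite[Theorem 1 with $M=1$]{Xie}. There is an absolute $s>0$ such that, if a cube is partitioned into measurable sets $E,F,G$ with $|E|,|F|>0$ and $|G|\le\min(|E|,|F|)$, then some subcube $P$ satisfies $\min(|E\cap P|,|F\cap P|)\ge s|P|$.

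\begin{corollary}\label{cor:flat}
Every nonconstant $w\in A_\infty(\R^n)$ satisfies the strong RHI, with a multiplicative constant depending only on $n$, for all $0<\eps\le c/([w]_{A_\infty}-1)$. Here $c>0$ is absolute.
\end{corollary}

\begin{proof}
Let $a=[w]_{A_\infty}-1$. Since $M(1_Pw)$ dominates both $w$ and $w_P$ on $P$, we have $\fint_P|w-w_P|\le2aw_P$ for all cubes, as observed in \cite{PR}. In particular $a>0$. By Theorem \ref{thm:main} we may assume that $b\coloneqq8a/s\le1/6$.

Given $Q$ and $\lambda\ge2w_Q>0$, partition $Q$ into $E=\{w>(1+b)\lambda\}$, $F=\{w\le\lambda\}$ and the remainder $G$. Then $|F|\ge|Q|/2\ge|G|$. For any subcube $P$, the inequality $|w-w_P|\ge bw_P/3$ holds on $F$ if $w_P\ge(1+b/2)\lambda$, and on $E$ otherwise. As $sb/3>2a$, the sets $E$ and $F$ cannot both have density at least $s$ in $P$. Xie's theorem therefore gives $|E|\le|G|$, that is,
\[
 |Q\cap\{w>(1+b)\lambda\}|\le\tfrac12|Q\cap\{w>\lambda\}| .
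\]
If $\eps\le1/(6b)$, then $(1+b)^{1+\eps}\le3/2$, and iteration yields $\fint_Qw^{1+\eps}\le4(2w_Q)^{1+\eps}$.
\end{proof}

\section{Failure of stronger results}\label{sec:failure}

\begin{example}[The exponent in Theorem \ref{thm:main}]
Let $w(x)=|x_1|^{a-1}$ on $\R^n$, with $0<a\le1/2$. Then $Mw\le2w/a$ and $w(\sigma Q)\ge\sigma^{n-1}w(Q)$, so $[w]_\infty^\sigma\le2\sigma^{1-n}/a$. But $w^{1+2a}$ is not locally integrable. Hence the best constant $\alpha$ in Theorem A for cubes satisfies
\[
 \tfrac14\sigma^{n-1}\le\alpha\le C\sigma^{n+2}\qquad\text{for all }n\ge1,\ \sigma\ge1 .
\]
\end{example}

\begin{example}[No absolute exponent in general spaces]\label{ex:dyadic}
Let $D\ge4$ be an integer and give $X=\{1,\dots,D\}^{\mathbb N}$ the uniform product measure. Let $\rho(x,y)=2^{-k}$, where $k$ is the length of the common initial segment of $x$ and $y$. Fix $x_0\in X$, $A\ge2$ and $b=1-1/A$, and put $w(x)=(Db)^k$ if $\rho(x,x_0)=2^{-k}$. Summing a geometric series gives $Mw\le Aw$, so $[w]_{A_\infty}\le A$. However, $w^{1+\eps}$ is not integrable when $b(Db)^\eps\ge1$, and this holds for $\eps\ge4/(A\log D)$. The case $D=2^n$ is the dyadic structure of $[0,1)^n$.
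\end{example}

\begin{example}[The change of quasi-metric is needed]
In \cite[Section 7]{AHT} there is a metric $\rho_0$ and an $A_\infty$ weight for which every strong RHI fails along a sequence of balls of radius $1$. For $\kappa>1$, the quasi-metric $\rho=\kappa^{\lfloor\log_\kappa\rho_0\rfloor}$ has quasi-triangle constant $\kappa$. Its balls are $\rho_0$-balls, so the weight remains in $A_\infty$. All radii in $(1/\kappa,1]$ give the unit balls of $\rho_0$. Thus Theorem A fails in this space for every $1\le\sigma<\kappa$.
\end{example}

\begin{remark}
Two Euclidean questions remain open. One is whether $C(n,1)$ in Theorem \ref{thm:main} can be replaced by an absolute constant. The arguments above give this only on a period cube of a periodic weight and for $[w]_{A_\infty}$ close to $1$. The other is whether the exact one-dimensional range $\eps<1/([w]_{A_\infty}-1)$ holds in all dimensions.
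\end{remark}

\begin{thebibliography}{99}
\bibitem{AHT} T. C. Anderson, T. Hyt\"onen and O. Tapiola, \emph{Weak $A_\infty$ weights and weak Reverse H\"older property in a space of homogeneous type}, J. Geom. Anal. 27 (2017); arXiv:1410.3608.
\bibitem{AW} T. C. Anderson and D. E. Weirich, \emph{A dyadic Gehring inequality in spaces of homogeneous type and applications}, arXiv:1606.03461.
\bibitem{ABES} P. Auscher, S. Bortz, M. Egert and O. Saari, \emph{Non-local Gehring lemmas in spaces of homogeneous type and applications}, arXiv:1707.02080.
\bibitem{BH} S. G. Bobkov and C. Houdr\'e, \emph{Weak dimension-free concentration of measure}, Bernoulli 6 (2000).
\bibitem{FKP} R. Fefferman, C. Kenig and J. Pipher, \emph{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. 134 (1991).
\bibitem{Gundy} R. F. Gundy, \emph{On the class $L\log L$, martingales, and singular integrals}, Studia Math. 33 (1969).
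\bibitem{HP} T. Hyt\"onen and C. P\'erez, \emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE 6 (2013).
\bibitem{HPR} T. Hyt\"onen, C. P\'erez and E. Rela, \emph{Sharp Reverse H\"older property for $A_\infty$ weights on spaces of homogeneous type}, J. Funct. Anal. 263 (2012).
\bibitem{Iwaniec} T. Iwaniec, \emph{The Gehring lemma}, in Quasiconformal Mappings and Analysis, Springer, 1998.
\bibitem{KKM} J. Kinnunen, E.-K. Kurki and C. Mudarra, \emph{Characterizations of weak reverse H\"older inequalities on metric measure spaces}, arXiv:2107.05022.
\bibitem{KS} J. Kristensen and B. Stroffolini, \emph{The Gehring lemma: dimension free estimates}, Nonlinear Anal. 177 (2018).
\bibitem{Maasalo} O. E. Maasalo, \emph{The Gehring lemma in metric spaces}, arXiv:0704.3916.
\bibitem{MS} R. A. Mac\'ias and C. Segovia, \emph{A well-behaved quasi-distance for spaces of homogeneous type}, Trabajos de Matem\'atica 32, Inst. Argentino Mat., 1981.
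\bibitem{PR} I. Parissis and E. Rela, \emph{Asymptotically sharp reverse H\"older inequalities for flat Muckenhoupt weights}, arXiv:1612.01932.
\bibitem{Prats} M. Prats, \emph{Weak reverse H\"older inequalities for doubling measures on closed subsets of $\R^d$}, arXiv:2610.05320.
\bibitem{SZ} L. Slavin and P. Zatitskii, \emph{Dimension-free estimates for semigroup BMO and $A_p$}, Indiana Univ. Math. J. 70 (2021).
\bibitem{Stein} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton Univ. Press, 1970.
\bibitem{Xie} X. Xie, \emph{The John--Nirenberg inequality is dimension-free}, arXiv:2612.49131.
\end{thebibliography}

\end{document}
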